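\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bA}{\mathbf A}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\KG}{KG}

\title{A short proof for typical intersecting families at $n=2k+1$ and $n=2k+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li recently found the asymptotic number and the typical structure of $k$-uniform intersecting families on $2k+1$ and on $2k+2$ points, confirming two conjectures of Balogh, Garcia, Li, and Wagner. We give a short proof of both theorems, with a slightly better error term for $n=2k+1$. It does not use Sapozhenko's container lemma, the Das--Tran removal lemma, or the cluster expansion. Instead, we sort intersecting families by the size of a maximal intersecting family containing them. One counting estimate, proved by a random sample and an induction, then rules out both the families far from every star and the large defects near a star.
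\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A family $\cF\subseteq\binom{[n]}k$ with no two disjoint members is called \emph{intersecting}. The basic example is the \emph{full star} $\cS_x$, which consists of all $k$-sets containing the point $x$. Subfamilies of full stars are called \emph{trivial}. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, an intersecting family has at most $\binom{n-1}{k-1}$ members whenever $n\ge2k$.

The counting version of this theorem asks whether most intersecting families are trivial. After initial work of Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS}, a positive answer was given for $n\ge2k+C\sqrt{k\log k}$ in~\cite{FK,BDLST}, and for $n\ge2k+100\ln k$ by Balogh, Garcia, Li, and Wagner~\cite{BGLW}. The last authors conjectured that the answer stays positive down to $n=2k+2$. At $n=2k+1$ it is negative, and they conjectured that the following weaker property is typical.

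\begin{definition}\label{def:nice}
Let $n=2k+1$. An intersecting family $\cF$ is \emph{nice with center $x$} if the graph on $\cF\setminus\cS_x$ in which two sets are joined when they share $k-1$ points has no component with more than two vertices. It is \emph{nice} if this holds for some $x\in[n]$.
\end{definition}

In~\cite{BGLW,Li} the definition is phrased in terms of the complements of these sets in $[n]\setminus\{x\}$, which gives the same graph. Yang~\cite{Yang} proved the first conjecture for $n\ge2k+3$, and Li~\cite{Li} settled the two remaining cases.

\subsection{Main results}
We give new proofs of Li's two theorems.

\begin{theorem}[Li~\cite{Li}]\label{thm:even}
As $k\to\infty$, there are
\[
 (2k+2+o(1))\,2^{\binom{2k+1}{k-1}}
\]
intersecting families in $\binom{[2k+2]}k$, and almost all of them are trivial.
\end{theorem}

\begin{theorem}[Li~\cite{Li}]\label{thm:odd}
As $k\to\infty$, there are
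\[
 (2k+1)\,2^{\binom{2k}{k-1}}
 \exp\left(\binom{2k}k2^{-k}+\frac12\binom{2k}k(k^2-2)2^{-2k}+O(k^{7/2}2^{-k})\right)
\]
intersecting families in $\binom{[2k+1]}k$, and almost all of them are nice.
\end{theorem}

In~\cite{Li} the error term is $O(k^{17}2^{-k})$. The proof there uses Sapozhenko's container lemma~\cite{Sap} in a bipartite inclusion graph, with a reconstruction argument for sets that expand well. For the other sets, it joins the large components together, transfers their container to the Kneser graph, and applies the Das--Tran removal lemma~\cite{DT}. The final formula comes from polymer models and the Koteck\'y--Preiss theorem~\cite{KP}.

Our proof takes place entirely in the Kneser graph and needs none of these three tools. Apart from the Erd\H{o}s--Ko--Rado theorem, it quotes only the three textbook facts stated below. The ideas it takes from earlier work are identified in Section~\ref{sec:strategy}.

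\subsection{Notation and preliminaries}
Throughout, $n=2k+r$ with $r\in\{1,2\}$, and $k$ is sufficiently large. Implicit constants are absolute, and $\log$ has base $2$. Put
\[
 M:=\binom{n-1}{k-1},\qquad N:=\binom{n-1}k,\qquad
 D:=\binom{n-k}k,\qquad d:=\binom{n-k-1}{k-1}=\frac{kD}{k+r}.
\]
Thus $k\le d<D\le\min\{2d,k^2\}$. We use the bound $\sum_{j\le s}\binom mj\le(em/s)^s$ for $1\le s\le m$.

\medskip\noindent\textit{The Kneser graph.}
Let $G=\KG(n,k)$ be the graph on $V=\binom{[n]}k$ whose edges are the disjoint pairs. Its independent sets are the intersecting families. We write $\Gamma(W)$ for the set of vertices with a neighbor in $W$, and $e(W)$ for the number of edges inside $W$. The graph is $D$-regular, and two distinct vertices have at most $\binom{n-k-1}k=rd/k$ common neighbors. Each vertex outside $\cS_x$ has exactly $d$ neighbors in $\cS_x$.

\medskip\noindent\textit{Boundaries and components.}
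Given a center $x$ and a set $A\subseteq V\setminus\cS_x$, define
\[
 \partial A:=\Gamma(A)\cap\cS_x,\qquad w(A):=2^{-|\partial A|}.
\]
If $A$ is intersecting, then the intersecting families $\cF$ with $\cF\setminus\cS_x=A$ are obtained by adding any subset of $\cS_x\setminus\partial A$. Hence there are exactly $2^Mw(A)$ of them.

Two distinct vertices outside $\cS_x$ are \emph{linked} if they have a common neighbor in $\cS_x$. A vertex is linked to at most $D^2$ others. The words \emph{connected} and \emph{component}, when applied to subsets of $V\setminus\cS_x$, refer to this relation unless another graph is named. Distinct components of $A$ have disjoint boundaries, so $w(A)$ is the product of the weights of the components. For $r=1$, two sets are linked exactly when they share $k-1$ points, as in Definition~\ref{def:nice}.

\medskip\noindent\textit{Three standard facts.}
\begin{enumerate}
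\item[(F1)] (Lov\'asz~\cite{Lov79}; see also~\cite[Chapter~6]{GM}.) The eigenvalues of $G$ are $(-1)^j\binom{n-k-j}{k-j}$ for $0\le j\le k$. The eigenspace for $j=0$ consists of the constant vectors. The eigenspace for $j=1$ is spanned by the vectors $\1_{\cS_x}-\frac kn\1$, $x\in[n]$.
\item[(F2)] (Kruskal--Katona, in the form of~\cite[Problem~13.31]{LovBook}.) If a family of $\ell$-sets has size $\binom y\ell$ with $y\ge\ell$ real, then for each $j\le\ell$ its members contain at least $\binom yj$ distinct $j$-sets.
\item[(F3)] (See~\cite[p.~396, Ex.~11]{Knuth}.) In a graph of maximum degree at most $\Delta$, each vertex lies in at most $(e\Delta)^{s-1}$ connected sets of size $s$.
\end{enumerate}

\section{Proof overview and key lemmas}

\subsection{General strategy}\label{sec:strategy}
As in~\cite{BGLW,Yang,Li}, we show that almost every intersecting family is close to a full star, and then study the components of its part outside that star. Here both tasks are reduced to one estimate about maximal intersecting families.

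Let $\cJ$ be a maximal intersecting family of size $M-t$. It has $2^{M-t}$ subfamilies, so we have about $t$ bits to spare. We use them in three steps.
\begin{enumerate}
\item An eigenvalue computation finds a full star that contains all but $nt$ members of $\cJ$ (Lemma~\ref{lem:spectral}).
\item A random sample then gives a \emph{certificate} of $O(tk^{-1/4})$ vertices. It determines a \emph{container} $X\supseteq\cJ$ with $|X\setminus\cJ|=O(t)$ (Lemma~\ref{lem:certificate}).
\item By induction on $|X|$, all the maximal families of size $M-t$ inside such a container together have only $2^{M-\Omega(t)}$ subfamilies (Lemma~\ref{lem:induction}).
\end{enumerate}
It remains to count certificates. When $t\ge M/k^2$, we count them as arbitrary subsets of $V$. When the part of $\cJ$ outside the star is connected, we count them as connected sets. The first count handles the families far from every star, and the second handles the large components. In the third step the saving comes from maximality, and no expansion or removal statement is needed.

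Several ingredients have earlier sources. Counting through maximal families goes back to~\cite{BDDLS}, and the treatment of small components follows~\cite{BGLW,Li}. The bound in step~(1) is known up to a constant factor~\cite{Frankl,KZ,DT}. Our direct proof of it resembles an argument of Huang and Zhao~\cite{HZ}. Step~(2) is a reduced form of the first stage of Sapozhenko's method~\cite{Sap,Galvin}, and Balogh, Krueger, and Luo~\cite{BKL} use similar certificates in Kneser graphs. The branching in step~(3) is that of Kleitman and Winston~\cite{KW}. Its base case combines the matching argument of~\cite[Lemma~4.3]{Li} with the bound of Hoang and Trung~\cite{HT} on the number of maximal independent sets. Everything we need from these sources is proved below.

\subsection{Key lemmas}
Say that an intersecting family $\cF$ is \emph{close to $\cS_x$} if $|\partial(\cF\setminus\cS_x)|\le M/4$.

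\begin{lemma}[Choosing a star]\label{lem:global}
At most $2^{M-\Omega(M/k^2)}$ intersecting families are close to no full star.
\end{lemma}

For the next two lemmas, fix $x\in[n]$. By symmetry, the sums in them do not depend on $x$. Let $\cC$ be the collection of nonempty connected intersecting sets $A\subseteq V\setminus\cS_x$ with $|\partial A|\le M/4$.

\begin{lemma}[Negligible components]\label{lem:components}
We have
\[
 \sum_{A\in\cC}w(A)=2^{-\Omega(k^2)}\quad\text{if }r=2,
 \qquad
 \sum_{A\in\cC,\ |A|\ge3}w(A)=O(k^{7/2}2^{-k})\quad\text{if }r=1.
\]
\end{lemma}

For $r=1$, call $A\subseteq V\setminus\cS_x$ \emph{good} if it is intersecting and all its components have size at most two. Let $Z$ be the sum of $w(A)$ over all good sets, including the empty set. Then exactly $2^MZ$ intersecting families are nice with center $x$.

\begin{lemma}[Counting nice families]\label{lem:nice}
If $r=1$, then
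\[
 \ln Z=N2^{-k}+\frac N2(k^2-2)2^{-2k}+O(k^{7/2}2^{-k}).
\]
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:even} and~\ref{thm:odd}}
Let $I$ denote the number of intersecting families. Note that $|\cS_x\cap\cS_y|=\binom{n-2}{k-2}\le M/2$ for $x\ne y$. Note also that if $\cF$ is close to $\cS_x$, then every component of $\cF\setminus\cS_x$ lies in $\cC$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The set $\cF\setminus\cS_x$ is determined by its components. So, by Lemma~\ref{lem:components}, the number of families close to $\cS_x$ is at most
\[
 2^M\prod_{A\in\cC}(1+w(A))\le2^M\bigl(1+2^{-\Omega(k^2)}\bigr).
\]
Lemma~\ref{lem:global} now gives $I\le(n+o(1))2^M$. On the other hand, at least $n2^M-\binom n22^{M/2}$ families are trivial. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
If $\cF$ is close to $\cS_x$, then $\cF\setminus\cS_x$ consists of a good set together with some components of size at least three. By Lemma~\ref{lem:components}, the number of such families is at most
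\[
 2^MZ\prod_{A\in\cC,\ |A|\ge3}(1+w(A))\le2^MZ\bigl(1+O(k^{7/2}2^{-k})\bigr).
\]

A good set has at most $M/k$ components, because their boundaries are disjoint subsets of $\cS_x$ of size at least $k$. So a family that is nice with two distinct centers $x,y$ has at most $4M/k$ members outside $\cS_x\cap\cS_y$. Since $|V|\le3M$, there are at most $2^{M/2+o(M)}$ such families. Writing $I_{\rm nice}$ for the number of nice families and using Lemma~\ref{lem:global}, we get
\[
 n2^MZ-2^{M/2+o(M)}\le I_{\rm nice}\le I\le n2^MZ\bigl(1+O(k^{7/2}2^{-k})\bigr)+2^{M-\Omega(M/k^2)}.
\]
As $Z\ge1$, both $I$ and $I_{\rm nice}$ equal $n2^MZ\bigl(1+O(k^{7/2}2^{-k})\bigr)$. Lemma~\ref{lem:nice} completes the proof.
\end{proof}

\subsection{Organization}
Section~\ref{sec:containers} carries out the three steps above. Lemmas~\ref{lem:global} and~\ref{lem:components} are deduced in Section~\ref{sec:deduce}. The proof of Lemma~\ref{lem:nice}, in Section~\ref{sec:nice}, is independent of those two sections.

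\section{Containers for maximal intersecting families}\label{sec:containers}

\subsection{Supersaturation and stability}

\begin{lemma}\label{lem:spectral}
\leavevmode
\begin{enumerate}
\item[(i)] Every $W\subseteq V$ satisfies $|W|\le M+2e(W)/d$.
\item[(ii)] If $W$ is intersecting and $|W|=M-t$, then $\min_x|W\setminus\cS_x|\le nt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\1_W=f_0+f_1+h$, where $f_0$ and $f_1$ lie in the eigenspaces of $D$ and $-d$, and $h$ is orthogonal to both. By (F1), every other eigenvalue is at least $-\binom{n-k-3}{k-3}\ge-d(1-2/k)$. Using $\|f_0\|^2=|W|^2/|V|$ and $(D+d)/|V|=d/M$, we obtain
\begin{equation}\label{eq:spectral}
 2e(W)\ge D\|f_0\|^2-d\|f_1\|^2-d\Bigl(1-\frac2k\Bigr)\|h\|^2
 =\frac{d|W|}M\bigl(|W|-M\bigr)+\frac{2d}k\|h\|^2.
\end{equation}
This implies (i).

For (ii), put $P:=\binom{n-2}{k-1}$, so that $(n-k)M=(n-1)P$. By~\eqref{eq:spectral} we have $\|h\|^2\le kt/2$, and hence
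\[
 \|f_1\|^2=|W|-\frac{|W|^2}{|V|}-\|h\|^2\ge\frac{n-1}nP-\Bigl(1+\frac k2\Bigr)t.
\]
Let $z_x:=P-|W\setminus\cS_x|$. The Erd\H{o}s--Ko--Rado theorem on $[n]\setminus\{x\}$ gives $0\le z_x\le P$. Double counting gives
\[
 \sum_xz_x=nP-(n-k)|W|=P+(n-k)t.
\]
The vectors $s_x:=\1_{\cS_x}-\frac kn\1$ sum to zero and satisfy $\langle s_x,s_y\rangle=P(\delta_{xy}-1/n)$. Thus the map $f\mapsto\sum_x\langle f,s_x\rangle s_x$ is multiplication by $P$ on their span, and so $\sum_x\langle\1_W,s_x\rangle^2=P\|f_1\|^2$. Moreover, $\langle\1_W,s_x\rangle=z_x-\frac1n\sum_yz_y$. Therefore
\[
 \sum_xz_x^2=P\|f_1\|^2+\frac1n\Bigl(\sum_xz_x\Bigr)^2\ge P^2-\Bigl(1+\frac k2\Bigr)Pt.
\]
On the other hand, with $z:=\max_xz_x$,
\[
 \sum_xz_x^2\le z\bigl(P+(n-k)t\bigr)\le Pz+(n-k)Pt.
\]
Comparing the two bounds gives $\min_x|W\setminus\cS_x|=P-z\le(n-k/2+1)t\le nt$.
\end{proof}

\subsection{Counting inside a container}
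From now on, \emph{maximal} means maximal among all intersecting subfamilies of $V$.

\begin{lemma}\label{lem:induction}
Fix an integer $t\ge1$. For $X\subseteq V$, let $\nu(X)$ be the number of families that are contained in some maximal intersecting family $\cJ$ with $\cJ\subseteq X$ and $|\cJ|=M-t$. Then
\[
 \nu(X)\le2^{M-t/7}\cdot2^{(|X|-M+t)/\sqrt k}.
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $|X|<M-t$, then $\nu(X)=0$, so assume $|X|\ge M-t$.

Suppose first that some $v\in X$ has at least $d/40$ neighbors in $X$. Every $\cJ$ avoids either $v$ or all of $\Gamma(v)$, so
\[
 \nu(X)\le\nu(X\setminus\{v\})+\nu(X\setminus\Gamma(v)).
\]
The bound follows by induction, because $d\ge k$ gives $2^{-1/\sqrt k}+2^{-d/(40\sqrt k)}\le1$ for large $k$.

Now suppose that $G[X]$ has maximum degree less than $d/40$. Take a maximal matching in $G[X]$, with $m$ edges and vertex set $C$. Every edge of $G[X]$ meets $C$, so $e(X)\le md/20$. Lemma~\ref{lem:spectral}(i) then gives $|X|\le M+m/10$. An independent set meets each matching edge in one of three ways, and so
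\begin{equation}\label{eq:large-m}
 \nu(X)\le3^m2^{|X|-2m}\le2^{M-0.3m}.
\end{equation}
Also, each maximal $\cJ\subseteq X$ is determined by $\cJ\cap C$. Indeed, $X\setminus C$ is independent, so a vertex of $X\setminus C$ lies in $\cJ$ exactly when it has no neighbor in $\cJ\cap C$. There are thus at most $3^m$ choices for $\cJ$, and
\begin{equation}\label{eq:small-m}
 \nu(X)\le3^m2^{M-t}\le2^{M-t+1.6m}.
\end{equation}
Use~\eqref{eq:large-m} if $m\ge t/2$, and~\eqref{eq:small-m} otherwise. In both cases $\nu(X)\le2^{M-t/7}$.
\end{proof}

\subsection{Constructing the containers}
Fix $x\in[n]$. Let $\fM_x(t)$ be the set of maximal intersecting families $\cJ$ with
\[
 |\cJ|=M-t\qquad\text{and}\qquad|\cJ\setminus\cS_x|\le nt.
\]
For $\cJ\in\fM_x(t)$, maximality gives $\partial(\cJ\setminus\cS_x)=\cS_x\setminus\cJ$. Consequently,
\begin{equation}\label{eq:boundary}
 |\partial(\cJ\setminus\cS_x)|=|\cJ\setminus\cS_x|+t\le(n+1)t.
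\end{equation}

A \emph{certificate} is a triple $(T,E,R)$ of disjoint sets with $T\subseteq\cS_x$ and $E,R\subseteq V\setminus\cS_x$. Its \emph{support} is $Q:=T\cup E\cup R$. Setting $B':=\partial(\Gamma(T)\setminus E)$, we define its \emph{container} as
\[
 X:=(\cS_x\setminus B')\ \cup\ R\ \cup\ \{u\notin\cS_x:u\text{ has at least $d/2$ neighbors in }B'\}.
\]
Let $G^8$ be the graph on $V$ that joins distinct vertices at distance at most $8$ in $G$.

\begin{lemma}\label{lem:certificate}
For every $t\ge1$ and every $\cJ\in\fM_x(t)$, there is a certificate with the following properties.
\begin{enumerate}
\item[(i)] $|Q|\le50\,tk^{-1/4}$.
\item[(ii)] $\cJ\subseteq X$ and $|X\setminus\cJ|\le31t$.
\item[(iii)] If $\cJ\setminus\cS_x$ is connected, then $Q$ is nonempty and connected in $G^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A:=\cJ\setminus\cS_x$ and $B:=\partial A=\cS_x\setminus\cJ$. Since $t\ge1$, the set $A$ is nonempty. Call an edge \emph{bad} if it joins $B$ to a vertex outside $A$. By~\eqref{eq:boundary}, the number of bad edges is
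\begin{equation}\label{eq:bad}
 D|B|-d|A|=Dt+\frac{rD}{k+r}|A|\le5Dt.
\end{equation}
Call $v\in B$ \emph{heavy} if it has at least $Dk^{-1/4}$ neighbors in $A$, and \emph{light} otherwise. A light vertex lies on at least $D/2$ bad edges, so at most $10t$ vertices are light.

Form $T\subseteq B$ by choosing each vertex independently with probability $p:=1/(D\sqrt k)$, and put $E:=\Gamma(T)\setminus A$. Then $B'=\partial(\Gamma(T)\cap A)\subseteq B$. Let $H$ be the set of heavy vertices outside $B'$.

A heavy vertex $v$ starts at least $Dk^{-1/4}(d-1)$ paths $vuv'$ with $u\in A$ and $v'\in B\setminus\{v\}$. Each $v'$ ends at most $2d/k$ of these paths, so there are at least $Dk^{3/4}/3$ distinct endpoints $v'$. If one of them is chosen for $T$, then $v\in B'$. Hence $\Prob(v\in H)\le\exp(-k^{1/4}/3)$. Together with~\eqref{eq:boundary}, \eqref{eq:bad}, and $n+1\le2D$, this gives
\[
 \E|T|\le\frac{2t}{\sqrt k},\qquad
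 \E|E|\le\frac{5t}{\sqrt k},\qquad
 \E|H|\le(n+1)t\,e^{-k^{1/4}/3}\le\frac t{\sqrt k}.
\]
Fix an outcome with $|T|+|E|+|H|\le8t/\sqrt k$. Let $R$ be the set of vertices of $A$ with fewer than $d/2$ neighbors in $B'$.

(i) Every vertex of $R$ has more than $d/2$ neighbors in $B\setminus B'$, and each of these is light or lies in $H$. Thus
\[
 \frac d2|R|\le10t\cdot Dk^{-1/4}+D|H|.
\]
Since $D\le2d$, we get $|R|\le40tk^{-1/4}+4|H|$, and (i) follows.

(ii) We have $\cJ\cap\cS_x\subseteq X$ because $B'\subseteq B$, and $A\subseteq X$ by the choice of $R$. Inside $\cS_x$, the set $X\setminus\cJ$ equals $B\setminus B'$, which has size at most $10t+|H|\le11t$. Outside $\cS_x$, every vertex of $X\setminus\cJ$ lies on at least $d/2$ bad edges. By~\eqref{eq:bad}, there are at most $20t$ such vertices.

(iii) Every $u\in A$ lies in $R$ or has a neighbor in $B'$. So we can choose $q(u)\in R\cup T$ within distance $3$ of $u$ in $G$. If $u$ and $u'$ are linked, then $q(u)$ and $q(u')$ are within distance $8$. Hence $\{q(u):u\in A\}$ is connected in $G^8$. Finally, every vertex of $Q$ is within distance $2$ of $A$, and therefore within distance $5$ of some $q(u)$.
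\end{proof}

\subsection{The counting estimate}

\begin{proposition}\label{prop:count}
Let $x\in[n]$, and let $t\le M$ be an integer.
\begin{enumerate}
\item[(i)] If $t\ge M/k^2$, then at most $2^{M-t/8}$ families are contained in a member of $\fM_x(t)$.
\item[(ii)] If $t\ge k^2/3$, then at most $2^{M-t/8}$ families are contained in some $\cJ\in\fM_x(t)$ for which $\cJ\setminus\cS_x$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each relevant $\cJ$ a certificate from Lemma~\ref{lem:certificate}. Every container that occurs has $|X|-M+t\le31t$. By Lemma~\ref{lem:induction}, it accounts for at most $2^{M-t/7+31t/\sqrt k}$ families. It therefore suffices to show that only $2^{o(t)}$ certificates occur, uniformly in $t$.

Let $s:=\lfloor50tk^{-1/4}\rfloor$, and note that $s\log k=o(t)$. A given support belongs to at most $2^s$ certificates, so we need only count supports. In case (i), we have $|V|/s=O(k^3)$, and the number of supports is at most $(e|V|/s)^s=2^{O(s\log k)}$. In case (ii), the support is connected in $G^8$, whose maximum degree is at most $D^9\le k^{18}$. By (F3), the number of supports is at most $|V|\,s\,(ek^{18})^s\le2^{n+O(s\log k)}$, and $n=o(t)$.
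\end{proof}

\section{Proofs of Lemmas~\ref{lem:global} and~\ref{lem:components}: choosing a star and bounding components}\label{sec:deduce}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Extend an intersecting family $\cF$ to a maximal one $\cJ$, of size $M-t$. By Lemma~\ref{lem:spectral}(ii), $\cJ\in\fM_x(t)$ for some $x$. If $t<M/k^2$, then~\eqref{eq:boundary} gives $|\partial(\cF\setminus\cS_x)|\le(n+1)t\le M/4$, so $\cF$ is close to $\cS_x$. By Proposition~\ref{prop:count}(i), the other values of $t$ account for at most
\[
 n\sum_{t\ge M/k^2}2^{M-t/8}=2^{M-\Omega(M/k^2)}
\]
families.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:components}]
We split $\cC$ according to the size of $A$.

\medskip\noindent\textbf{Case 1: $|A|>k^3$.}
Extend the intersecting family $A\cup(\cS_x\setminus\partial A)$ to a maximal one $\cJ$. Write $|\cJ|=M-t$ and $A^*:=\cJ\setminus\cS_x$. Then $\cJ\cap\cS_x=\cS_x\setminus\partial A$, so $\partial A^*=\partial A$ and $|\partial A|=|A^*|+t$. In particular, every vertex of $A^*\setminus A$ is linked to a vertex of $A$, and so $A^*$ is connected. For $y\ne x$,
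\[
 |\cJ\setminus\cS_y|\ge|\cS_x\setminus\cS_y|-|\partial A|\ge\frac M4\ge|\partial A|\ge|A^*|.
\]
Thus the minimum in Lemma~\ref{lem:spectral}(ii), applied to $\cJ$, is attained at $x$. It follows that $\cJ\in\fM_x(t)$ and $t\ge|A^*|/n\ge k^2/3$.

All $2^Mw(A)$ intersecting families $\cF$ with $\cF\setminus\cS_x=A$ are contained in $\cJ$, and different sets $A$ give different families $\cF$. Proposition~\ref{prop:count}(ii) therefore yields
\[
 \sum_{A\in\cC,\ |A|>k^3}w(A)\le\sum_{t\ge k^2/3}2^{-t/8}=2^{-\Omega(k^2)}.
\]

\medskip\noindent\textbf{Case 2: $|A|=s\le k^3$.}
The complements in $[n]\setminus\{x\}$ of the members of $A$ have size $k+r-1$. The $(k-1)$-sets contained in them are precisely the members of $\partial A$ with $x$ deleted. Write $s=\binom y{k+r-1}$ with $y\ge k+r-1$. Since $s\le k^3$, we have $y\le k+r+3$, and (F2) gives
\[
 |\partial A|\ge\binom y{k-1}=\frac{ds}{\binom{y-k+1}r}\ge\frac{ds}{15}.
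\]
By (F3), there are at most $N(eD^2)^{s-1}$ connected sets of size $s$. Their total weight is thus at most $N\theta^s$, where
\[
 \theta:=eD^22^{-d/15}=2^{-(1+o(1))d/15}.
\]
If $r=2$, then $d\ge k^2/2$ and $N\le2^n$, so summing over $s\ge1$ gives $2^{-\Omega(k^2)}$.

If $r=1$, then $d=k$, $D=k+1$, and $N=O(4^k/\sqrt k)$. The sizes $s\ge60$ contribute at most $2N\theta^{60}=o(2^{-k})$. For $3\le s<60$, we have $|\partial A|\ge ks-\binom s2$, since two vertices have at most one common neighbor. These sizes contribute
\[
 \sum_{s=3}^{59}O\bigl(Nk^{2s-2}2^{-ks}\bigr)=O\bigl(Nk^42^{-3k}\bigr)=O(k^{7/2}2^{-k}).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:nice}: counting nice families}\label{sec:nice}
We add the vertices outside the star one at a time and follow the growth of $Z$. This is the usual telescoping device behind inductive proofs of the local lemma and of Dobrushin's criterion~\cite{Dob}.

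Let $r=1$, $\lambda:=2^{-k}$, and $U:=V\setminus\cS_x$. Each $u\in U$ is linked to a set $L(u)$ of $k^2$ vertices, and has exactly one common neighbor with each of them. It is disjoint from exactly one member $\bar u$ of $U$, and $\bar u\notin L(u)$. Subsets of good sets are good. A good set $A$ with $j$ components of size two has weight $w(A)=2^j\lambda^{|A|}$.

For a good set $A$ and $u\in U\setminus A$, define
\[
 g_u(A):=
 \begin{cases}
 \dfrac{w(A\cup\{u\})}{\lambda\,w(A)}&\text{if $A\cup\{u\}$ is good},\\[6pt]
 0&\text{otherwise}.
 \end{cases}
\]
Then $g_u(A)\in\{0,1,2\}$. For $Y\subseteq U$, let $Z(Y)$ be the total weight of the good subsets of $Y$. Let $\bA_Y$ be a random good subset of $Y$, chosen with probability proportional to its weight. For $u\in U\setminus Y$, we have
\begin{equation}\label{eq:ratio}
 \frac{Z(Y\cup\{u\})}{Z(Y)}=1+\lambda\,\E g_u(\bA_Y).
\end{equation}
Deleting a vertex from a good set multiplies its weight by at least $1/(2\lambda)$. Hence $\bA_Y$ contains a given vertex with probability at most $2\lambda$, and a given pair with probability at most $4\lambda^2$.

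Call a pair of distinct vertices of $U$ an \emph{obstruction} for $u$ if both lie in $L(u)\cup\{\bar u\}$, or if they are linked and one lies in $L(u)$. There are $O(k^4)$ obstructions. If $A$ contains none, then $A\cap(L(u)\cup\{\bar u\})$ is empty, or equals $\{\bar u\}$, or is a single vertex of $L(u)$ that forms a component of $A$. In these three cases $g_u(A)$ equals $1$, $0$, and $2$, respectively. So
\[
 g_u(A)=1+|A\cap L(u)|-|A\cap\{\bar u\}|
\]
when $A$ contains no obstruction. Otherwise the two sides differ by at most $2+|A\cap L(u)|$, which is at most four times the number of obstructions in $A$. Taking expectations gives
\begin{equation}\label{eq:expect}
 \E g_u(\bA_Y)=1+\sum_{v\in L(u)}\Prob(v\in\bA_Y)-\Prob(\bar u\in\bA_Y)+O(k^4\lambda^2).
\end{equation}

In particular, $\E g_u(\bA_Y)=1+O(k^2\lambda)$, uniformly in $Y$ and $u$. Applying this to $Y\setminus\{v\}$ and $v$ in~\eqref{eq:ratio}, we find that every $v\in Y$ satisfies
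\[
 \Prob(v\in\bA_Y)=1-\frac{Z(Y\setminus\{v\})}{Z(Y)}=\lambda+O(k^2\lambda^2).
\]
Substitute this into~\eqref{eq:expect} and take logarithms in~\eqref{eq:ratio}. The result is
\[
 \ln\frac{Z(Y\cup\{u\})}{Z(Y)}
 =\lambda+\lambda^2\Bigl(|Y\cap L(u)|-|Y\cap\{\bar u\}|-\frac12\Bigr)+O(k^4\lambda^3).
\]
Now add the $N$ vertices of $U$ in any order, starting from $Z(\varnothing)=1$. Each of the $Nk^2/2$ linked pairs and each of the $N/2$ disjoint pairs is counted once. Therefore
\[
 \ln Z=N\lambda+\lambda^2\Bigl(\frac{Nk^2}2-\frac N2-\frac N2\Bigr)+O(Nk^4\lambda^3).
\]
Since $Nk^4\lambda^3=O(k^{7/2}2^{-k})$, this proves Lemma~\ref{lem:nice}.\qed

\section{Concluding remarks}
Lemma~\ref{lem:induction} uses very little about the Kneser graph. It holds in any graph whose vertex subsets all satisfy $|W|\le M+2e(W)/d$, provided that $d\ge k$ and $k$ is large. It may therefore be useful for counting independent sets in other graphs that attain the ratio bound. In one respect the method of~\cite{Li} gives more: it provides a convergent cluster expansion for $n=2k+1$, whereas we compute only the two terms needed for the asymptotic formula.

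\end{document}
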